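# On the sharp thresholds in Tadmor's scale of regularity spaces, with applications to Euler's equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine, in every dimension $N\ge2$, all the exponents $1\le p<q\le\infty$, $\alpha\ge0$ for which Tadmor's space $\vee^{pq}(\log\vee)^\alpha$ is compactly imbedded in $H^{-1}$. For $N\ge 3$ and $q<2$, the logarithmic threshold at the critical exponent turns out to be $0$ rather than $1/2$.

This leads to a complete classification of approximate Euler solutions by their vorticity bounds in this scale. In three dimensions there is no range of concentration-cancellation. We construct smooth travelling waves, with bounded energy and one-signed axisymmetric vorticity bounded in the Morrey space $M^{3/2,1}$, whose weak limit is not a weak solution. This closes the three-dimensional gap problem. We also find the optimal angle in Tadmor's local alignment theorem.

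## 1 Introduction

The spaces $\vee^{pq,\alpha}=\vee^{pq}(\log\vee)^\alpha$ of Tadmor [21] measure the mass of a function over packings by balls. They lie between the Lebesgue spaces and the Morrey spaces $M^{p,\alpha}=\vee^{p\infty,\alpha}$. Tadmor proved that $\vee_c^{p2,\alpha}(\mathbb R^N)$ is compactly imbedded in $H^{-1}$ if $p>\frac{2N}{N+2}$, or if $p=\frac{2N}{N+2}$ and $\alpha>\frac12$. For planar approximate Euler solutions with vorticities bounded in $\vee_c^{12,\alpha}$, he obtained strong convergence when $\alpha>\frac12$, and concentration-cancellation when $0<\alpha\le\frac12$. In three dimensions he showed that local alignment of the vorticity yields a bound in the borderline space $\vee^{\frac65 2}$.

At the Morrey end of the scale, DeVore and Tao proved compactness for $p>\frac N2$, and for $p=\frac N2$, $\alpha>1$; see [17]. Domínguez and Milman [9] gave a general compactness criterion in terms of sparse cubes. They evaluated it for $q=2$ and $q=\infty$, where it returns the thresholds just quoted. Domínguez and Spector [10] showed that concentration occurs in $M^{1,1}(\mathbb R^2)$, which settles the planar gap problem of DiPerna and Majda [8]. They left open its three-dimensional axisymmetric analogue, raised by Jiu and Xin [14, 15]: can concentration occur under a bound in $M^{3/2,\alpha}$ with $\frac12<\alpha\le1$?

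We treat the whole scale. Throughout, $1\le p<q\le\infty$ and $\alpha\ge0$. Set

$$
\sigma:=\min\{2,q'\},\qquad \kappa:=\frac{\sigma N}{p'}-(N-2),\qquad
\alpha_*:=\begin{cases}0,& N\ge3\text{ and }q<2,\\ 1/\sigma,&\text{otherwise.}\end{cases}
$$

We call $(p,q,\alpha)$ *subcritical* if $\kappa>0$, or if $\kappa=0$ and $\alpha>\alpha_*$. In §3 we prove that this is exactly the range of $H^{-1}$-compactness. In the physical dimensions the thresholds are as follows.

| | critical $p$ (where $\kappa=0$) | $\alpha_*$ |
|---|---|---|
| $N=2,\ q<2$ | $1$ | $1/2$ |
| $N=2,\ q\ge2$ | $1$ | $1-1/q$ |
| $N=3,\ q<2$ | $6/5$ | $0$ |
| $N=3,\ q\ge2$ | $3q/(2q+1)$ | $1-1/q$ |

The consequences for Euler's equations are collected in the following statement (Corollary 4.1, Theorem 4.1 and Corollary 4.2 below).

**Theorem.** *Let $N=2$ or $3$. Consider families of approximate Euler solutions whose vorticities are bounded in $L^\infty([0,T];\vee_c^{pq,\alpha}(\mathbb R^N))$.*

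{i} (No concentration). *If $(p,q,\alpha)$ is subcritical, every such family is strongly compact in $L^\infty([0,T];L^2_{\rm loc})$, and its limits are weak solutions.*

{ii} (Concentration-cancellation). *If $N=2$, $p=1$ and $0<\alpha\le\alpha_*$, strong compactness can fail, but all weak limits are weak solutions.*

{iii} (No cancellation). *In every other case, some such family has a weak limit which is not a weak solution. If $N=3$ and $q\ge2$, this family can be chosen to consist of smooth exact solutions.*

The last assertion rests on the main construction of the paper (Theorem 4.2).

**Theorem.** *There is a sequence of smooth travelling wave solutions of the 3D Euler equations with the following properties. They are axisymmetric without swirl and have bounded energy. Their azimuthal vorticities are nonnegative, are supported in a fixed compact set away from the axis in the moving frame, and satisfy*

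$$\int_{B_R}|\boldsymbol\omega^n|\,dx\le \frac{CR}{|\log R|},\qquad R\le\tfrac14 .$$

*Their weak limit is not a weak solution.*

Thus concentration occurs throughout the gap of Jiu and Xin, even for vorticity of one sign. Delort [7] showed that regularizations of a one-signed axisymmetric vortex sheet either converge strongly or have a limit which is not a solution. The second behaviour is realized here by exact solutions, although with initial data which converge only weakly.

Finally, we sharpen Tadmor's three-dimensional theorem, which requires nearby vorticity directions to differ by at most $\sqrt2\,\theta$ with $\theta<1$ (Theorem 4.3).

**Theorem.** *Local alignment with any $\theta<2/\sqrt3$ yields local bounds on $|\boldsymbol\omega^\varepsilon|$ in $H^{-1}$ and in $\vee^{\frac652}$. Both bounds can fail when $\theta=2/\sqrt3$.*

The new content is mainly in dimensions $N\ge3$. The planar statements are known or are short consequences of known arguments, and are included to complete the classification. The same is true of the sufficiency part for $q>2$.

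## 2 The spaces $\vee^{pq}(\log\vee)^\alpha$

**Definition 2.1** ([21]). *For a scalar or vector measure $\mu$ on $\mathbb R^N$, let*

$$
\|\mu\|_{pq,\alpha}:=\sup\Big\|\big\{R_j^{-N/p'}|\log R_j|^\alpha\,|\mu|(B_j)\big\}_j\Big\|_{\ell^q},
$$

*where the supremum is over families of disjoint open balls $B_j$ of radii $R_j\le\frac14$. A set of measures is bounded in $\vee_c^{pq,\alpha}$ if these norms are bounded and the supports lie in a fixed ball.*

Such a set has bounded total mass. Writing $m^q=m\cdot m^{q-1}$ with $m=|\mu|(B_j)$, we find

$$
\|\mu\|_{pq,\alpha}\le |\mu|(\mathbb R^N)^{1/q}\Big(\sup_{B_R,\ R\le1/4}R^{-Nq'/p'}|\log R|^{\alpha q'}|\mu|(B_R)\Big)^{1/q'}. \tag{2.1}
$$

We shall also use the elementary inequality

$$
\min\{1,R^2/\varepsilon^2\}\le C_b\big(|\log\varepsilon|/|\log R|\big)^b,\qquad 0<R,\varepsilon\le\tfrac14,\quad b>0. \tag{2.2}
$$

**Lemma 2.1.** *Suppose that $(p,q,\alpha)$ is not subcritical, and consider measures supported in a fixed ball.*

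*(a) If $q\ge2$ and $|\mu|(B_R)\le AR^{N-2}/|\log R|$ for all balls with $R\le\frac14$, then $\|\mu\|_{pq,\alpha}\le CA$.*

*(b) If $q<2$, $N\ge3$ and $p_*:=\frac{2N}{N+2}$, then $\|f\|_{pq,\alpha}\le C\|f\|_{L^{p_*}}$.*

**Proof.** In case (a), the expression under the supremum in (2.1) is at most $AR^{-\kappa}|\log R|^{\alpha q'-1}$, which is bounded by $CA$.

In case (b), either $p<p_*$, and we choose $\tilde p\in(p,\min\{q,p_*\}]$, or $p=p_*$ and $\alpha=0$, and we put $\tilde p=p$. By Hölder's inequality the $j$-th term in Definition 2.1 is at most $C\|f\|_{L^{\tilde p}(B_j)}$. Since $\ell^{\tilde p}\subset\ell^q$, the claim follows. ∎

The norm $\|\cdot\|_{pq,\alpha}$ sees only disjoint balls, while the $H^{-1}$ norm involves all scales at once. The next lemma passes from the former to the latter. It is in the spirit of the weak-$\ell^1$ estimate for $BV$ in [4]. We write $Q$ for a dyadic cube and $\ell(Q)$ for its side.

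**Lemma 2.2.** *Let $s>0$, let $K$ be an integer, and let $\mu\ge0$ be a finite measure. Let $\mathcal P_K(\lambda)$ be the supremum of the number of disjoint balls $B_R$ with $R\le\sqrt N2^{-K}$ and $\mu(B_R)>\lambda R^s$. Then*

$$
\sum_{\ell(Q)\le2^{-K}}\big(\ell(Q)^{-s}\mu(Q)\big)^2\le C_{N,s}\int_0^\infty\lambda\,\mathcal P_K(\lambda)\,d\lambda. \tag{2.3}
$$

**Proof.** We consider only cubes with $\ell(Q)\le2^{-K}$ and $\mu(Q)>0$. Put $a_Q=\ell(Q)^{-s}\mu(Q)$, and let $B_Q\supset Q$ be the concentric ball of radius $\sqrt N\ell(Q)$. We may assume that the integral is finite. Then $\mathcal P_K$ vanishes for large $\lambda$, so the numbers $a_Q$ are bounded.

*Step 1. Reduction to branching cubes.* Let $\nu$ bound the number of dyadic cubes of side $\ell$ whose centres lie within $8\sqrt N\ell$ of a given point. Fix an integer $M$ with $2^{sM}\ge4\nu$. Call a dyadic subcube $Q'\subset Q$ of side $2^{-M}\ell(Q)$ *heavy* if $\mu(Q')\ge2^{-NM-1}\mu(Q)$. The heavy subcubes carry at least half of $\mu(Q)$. Say that $Q$ *branches* if two of its heavy subcubes have centres at distance at least $8\sqrt N\ell(Q')$.

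If $Q$ does not branch, it has at most $\nu$ heavy subcubes. One of them, $Q^+$, has mass at least $\mu(Q)/2\nu$, so that $a_{Q^+}\ge2a_Q$. The map $Q\mapsto Q^+$ is injective. Since the $a_Q$ are bounded, its iterates reach a branching cube after finitely many steps. Hence

$$\sum_Qa_Q^2\le\frac43\sum_{Q\text{ branching}}a_Q^2 .$$

It therefore suffices to show that any finite family $\mathcal S$ of branching cubes with $a_Q>\lambda$ satisfies

$$\#\mathcal S\le C\,\mathcal P_K(c\lambda). \tag{2.4}$$

*Step 2. A packing.* For each $Q\in\mathcal S$ choose two heavy subcubes as in the definition of branching. Their balls $B_{Q'}$, of radius $R$, satisfy $\mu(B_{Q'})>c\lambda R^s$. Go through all these balls in order of increasing radius, and keep each one which is disjoint from those already kept. The set $E$ of centres of the kept balls has at most $\mathcal P_K(c\lambda)$ points.

Each $B_{Q'}$ meets a kept ball of no larger radius, so $E$ has a point within $2\sqrt N\ell(Q')$ of the centre of $Q'$. Consequently, for each $Q\in\mathcal S$ there are $x,y\in E$, both within $C\ell(Q)$ of $Q$, with $|x-y|\ge4\sqrt N\,2^{-M}\ell(Q)$.

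*Step 3. Counting.* We use the farthest-point ordering of [13]. Enumerate $E$ so that each $x_i$ maximizes the distance $d_i$ to $\{x_1,\dots,x_{i-1}\}$, with $d_1=\infty$. The $d_i$ are nonincreasing, and every point of $E$ is at distance less than $t$ from $E_t:=\{x_i: d_i\ge t\}$.

Given $Q\in\mathcal S$ and its pair $x,y$, take $t=|x-y|/3$. There are points $x',y'\in E_t$ with $|x'-x|<t$ and $|y'-y|<t$. They are distinct, and $|x'-y'|<5t$. The later of the two, say $x_i$, thus has $t\le d_i<5t$. It follows that $\ell(Q)$ is comparable to $d_i$ and that $\operatorname{dist}(x_i,Q)\le C\ell(Q)$. A given $x_i$ is related in this way to only a bounded number of dyadic cubes. This proves (2.4). ∎

## 3 Compact imbeddings

**Theorem 3.1.** *Let $N\ge2$. Bounded sets in $\vee_c^{pq,\alpha}(\mathbb R^N)$ are precompact in $H^{-1}(\mathbb R^N)$ if and only if $(p,q,\alpha)$ is subcritical.*

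**Proof.** *Sufficiency.* Put

$$e_k:=2^{k(N-2)}\sum_{\ell(Q)=2^{-k}}|\mu|(Q)^2 .$$

Choose $\phi\in C_c^\infty(B_1)$ with $|\hat\phi(\eta)|\ge\frac12$ for $|\eta|\le2$, and let $\phi_k=2^{kN}\phi(2^k\cdot)$. On a cube $Q$ of side $2^{-k}$ we have $|\mu*\phi_k|\le C2^{kN}|\mu|(3Q)$. Hence

$$
\int_{2^k\le|\eta|<2^{k+1}}\frac{|\hat\mu(\eta)|^2}{|\eta|^2}\,d\eta\le C2^{-2k}\|\mu*\phi_k\|_{L^2}^2\le Ce_k .
$$

For $\mu$ in a bounded set, the functions $\hat\mu$ are bounded and equicontinuous. It therefore suffices to show that $\sum_{k\ge K}e_k\to0$ uniformly as $K\to\infty$.

The balls $B_Q$ of a single generation split into a bounded number of disjoint families. So for large $k$, the sequence $m=\{|\mu|(Q)\}_{\ell(Q)=2^{-k}}$ satisfies $\|m\|_{\ell^q}\le C2^{-kN/p'}k^{-\alpha}$. Since $\|m\|_{\ell^2}^2\le\|m\|_{\ell^q}^\sigma\|m\|_{\ell^1}^{2-\sigma}$, we obtain

$$e_k\le C2^{-k\kappa}k^{-\sigma\alpha}.$$

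This is summable if $\kappa>0$, or if $\kappa=0$ and $\alpha>1/\sigma$.

There remains the case $N\ge3$, $q<2$, $\kappa=0$, $\alpha>0$. Apply Lemma 2.2 to $|\mu|$ with $s=N/p'=(N-2)/2>0$. For large $K$, Definition 2.1 gives

$$\mathcal P_K(\lambda)\le(A_K/\lambda)^q,\qquad A_K:=CK^{-\alpha}\|\mu\|_{pq,\alpha}.$$

In particular $\mathcal P_K(\lambda)=0$ for $\lambda>A_K$. As $q<2$, (2.3) yields

$$
\sum_{k\ge K}e_k\le\frac{C}{2-q}\,K^{-2\alpha}\|\mu\|_{pq,\alpha}^2, \tag{3.1}
$$

which tends to zero.

*Necessity.* Let $(p,q,\alpha)$ fail to be subcritical. In each case we give a bounded sequence which tends to zero in distributions but not in $H^{-1}$.

Fix a smooth nondecreasing $\zeta$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $2\varepsilon<\rho$ consider the planar vortex

$$
V_{\varepsilon,\rho}(x)=\zeta(|x|/\varepsilon)\big(1-\zeta(|x|/\rho)\big)\frac{x^\perp}{|x|^2}.
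$$

It is a smooth steady Euler flow, and its velocity, pressure and stream function can be taken supported in $\overline{B_{2\rho}}$. Moreover,

$$
\|V_{\varepsilon,\rho}\|_{L^2}^2=2\pi\log\frac\rho\varepsilon+O(1),\qquad \|V_{\varepsilon,\rho}\|_{L^1}\le C\rho,\qquad \int_{B_R}|\operatorname{curl}V_{\varepsilon,\rho}|\le C\min\Big\{1,\frac{R^2}{\varepsilon^2}\Big\}.
$$

With $\varepsilon=e^{-n^2}$ and $n$ large, define

$$
v_n=\frac1nV_{\varepsilon,1}\quad\text{if }q<2,\qquad
v_n=\frac1{n^2}\sum_{i\in\{1,\dots,n\}^2}V_{\varepsilon,\frac1{8n}}\Big(\cdot-\frac in\Big)\quad\text{if }q\ge2. \tag{3.2}
$$

The first is a truncation of the DiPerna–Majda vortex recalled in [21, §4.1]. The second is a lattice with the critical scaling of Cioranescu and Murat [3], and gives another proof of the concentration in $M^{1,1}$ found in [10].

In both cases $v_n$ is a steady solution, $\|v_n\|_{L^1}\to0$ and $\|v_n\|_{L^2}^2\to2\pi$. The stream functions $\psi_n$ are bounded in $H^1$, and $\omega_n=\operatorname{curl}v_n$ satisfies $|\int\psi_n\omega_n|=\|v_n\|_{L^2}^2$. So $\omega_n$ does not tend to zero in $H^{-1}$.

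- If $N=2$ and $q<2$, then $p=1$ and $\alpha\le\frac12$. By (2.1), and (2.2) with $b=q'/2$, we have $\|\omega_n\|_{1q,\frac12}\le Cn^{-1/q}(n^{q'-1})^{1/q'}=C$.

- If $q\ge2$, then (2.2) gives
$$\int_{B_R}|\omega_n|\le C\big(R^2+n^{-2}\min\{1,R^2/\varepsilon^2\}\big)\le C/|\log R|.$$
For $N=2$, Lemma 2.1(a) applies. For $N\ge3$ it applies to $\omega_n(x_1,x_2)\chi(x_3,\dots,x_N)$, where $0\ne\chi\in C_c^\infty$, and we test against $\psi_n\chi$.

- If $N\ge3$ and $q<2$, take $n^{(N+2)/2}f(nx)$ with $0\neq f\in C_c^\infty$. This sequence is bounded by Lemma 2.1(b), and we test against $n^{(N-2)/2}f(nx)$. ∎

*Remark.* For $N\ge3$ and $p=\frac{2N}{N+2}$, the threshold $\alpha_*$ jumps from $0$ to $\frac12$ at $q=2$. The jump is absent in the plane, where $s=0$ and Step 1 of Lemma 2.2 is not available.

## 4 Approximate solutions of Euler's equations

As in [21], a family of divergence-free fields $u^\varepsilon$ is a family of *approximate solutions* if it is bounded in $L^\infty([0,T];L^2_{\rm loc})\cap{\rm Lip}([0,T];H^{-L}_{\rm loc})$ for some $L$, and if

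$$
\int_0^T\!\!\int\big(\Phi_t\cdot u^\varepsilon+D\Phi:u^\varepsilon\otimes u^\varepsilon\big)\,dx\,dt+\int\Phi(x,0)\cdot u^\varepsilon(x,0)\,dx\longrightarrow0 \tag{4.1}
$$

for every divergence-free $\Phi\in C_c^\infty(\mathbb R^N\times[0,T))$. A *weak solution* is a divergence-free field for which the left side vanishes.

We use the $H^{-1}$-stability criterion [17, Theorem 1.1]: if the vorticities of a family of approximate solutions are precompact in $C([0,T];H^{-1}_{\rm loc})$, then a subsequence converges in $L^\infty([0,T];L^2_{\rm loc})$ to a weak solution.

**Corollary 4.1.** *If the vorticities of a family of approximate solutions are bounded in $L^\infty([0,T];\vee_c^{pq,\alpha})$, with $(p,q,\alpha)$ subcritical, then the family is strongly compact in $L^\infty([0,T];L^2_{\rm loc})$ and its limits are weak solutions.*

**Proof.** By Theorem 3.1 the vorticities take values in a compact subset of $H^{-1}$. They are uniformly Lipschitz in time with values in $H^{-L-1}$, hence equicontinuous in $H^{-1}$. The Arzelà–Ascoli theorem and the criterion apply. ∎

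The next lemma produces a stress by averaging a rapidly moving vortex in time. This device is not new. A much finer version underlies the convex integration schemes of Bruè, Colombo and Kumar [2] and of Li [16].

**Lemma 4.1.** *Let $N=2$ or $3$. There are approximate solutions $u^k=u+v^k$ converging weakly to a field $u$ which is not a weak solution. Here $u$ is smooth, all the vorticities are supported in a fixed ball, and $\operatorname{curl}v^k$ is bounded in $L^\infty([0,T];L^{2N/(N+2)})$.*

**Proof.** Choose a divergence-free $V\in C_c^\infty$ for which $\Sigma=\int V\otimes V$ is not a multiple of the identity. Choose also a probability density $\varrho\in C_c^\infty$. Then $\Sigma\nabla\varrho$ is not a gradient, because $(\eta\wedge\Sigma\eta)\hat\varrho(\eta)\not\equiv0$. After multiplying $V$ by a small constant, the standard $H^m$ energy method [18, Chapter 3] gives a smooth divergence-free solution on $[0,T]$ of

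$$u_t+u\cdot\nabla u+\nabla P=-\Sigma\nabla\varrho,\qquad u(\cdot,0)=0 .$$

Its vorticity has compact support, since the force does.

Take smooth curves $Y_k(t)$ in a fixed ball such that $\delta_{Y_k(t)}\,dt\rightharpoonup\varrho\,dx\,dt$. For instance, let $Y_k$ cycle many times through a finite sample of $\varrho$, resting equally long at each point. Put

$$v^k(x,t)=\lambda_k^{N/2}V\big(\lambda_k(x-Y_k(t))\big),$$

where $\lambda_k\to\infty$ so fast that $\lambda_k^{-N/2}\|\dot Y_k\|_{L^\infty}\le1$. Then $v^k$ is bounded in $L^\infty_tL^2_x$ and tends to zero in $L^\infty_tL^1_x$. The derivative $\partial_tv^k$ is bounded in $H^{-3}$, and $v^k\otimes v^k\rightharpoonup\Sigma\varrho$. Hence (4.1) holds for $u+v^k$. The bound on $\operatorname{curl}v^k$ follows by scaling. ∎

### 4.1 The 2D Euler equations

In the plane the triples which are not subcritical are those with $p=1$ and $\alpha\le\alpha_*=\max\{\frac12,1-\frac1q\}$.

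**Theorem 4.1.** *Consider approximate solutions of the 2D Euler equations with vorticities bounded in $L^\infty([0,T];\vee_c^{1q,\alpha})$. If $0<\alpha\le\alpha_*$, all weak limits are weak solutions, and strong compactness can fail even for smooth steady solutions. If $\alpha=0$, a weak limit need not be a weak solution.*

**Proof.** For $\alpha>0$, the vorticities are bounded in $M^{1,\alpha}$, and hence in $\vee_c^{12,\alpha/2}$ by (2.1). The weak limits are then solutions by [21, Theorem 4.1], quoted in the introduction, which goes back to Delort [6] and Schochet [20]. The steady flows (3.2) are not strongly compact. For $\alpha=0$, use Lemma 4.1 and the bound $\|\mu\|_{1q,0}\le|\mu|(\mathbb R^2)$. ∎

### 4.2 The 3D Euler equations

We use cylindrical coordinates $(r,\varphi,z)$, and write $x=(r,z)$ for a point of the meridional half-plane. An axisymmetric flow without swirl has vorticity $\boldsymbol\omega=\omega e_\varphi$ and a stream function $\psi$, with

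$$u_r=-\psi_z/r,\qquad u_z=\psi_r/r,\qquad -\operatorname{div}_{r,z}(r^{-1}\nabla\psi)=\omega .$$

For smooth flows, Euler's equations reduce to the transport of $\omega/r$.

We recall from [11, §2] that $\psi(x)=\int G(x,x')\omega(x')\,dx'$, where

$$G(x,x')=\frac{\sqrt{rr'}}{2\pi}F\Big(\frac{|x-x'|^2}{rr'}\Big).$$

The function $F$ is smooth on $(0,\infty)$, and $F'(s)=-\frac1{2s}+O(|\log s|)$ as $s\to0$. Consequently, on $D:=[\frac12,\frac52]\times[-1,1]$,

$$
G(x,x')=\frac{\sqrt{rr'}}{2\pi}\log\frac1{|x-x'|}+H(x,x'),\qquad H\text{ Lipschitz on }D\times D. \tag{4.2}
$$

Let $g(r)=(r-1)(2-r)$ on $[1,2]$, and $g=0$ elsewhere.

**Theorem 4.2.** *For every sufficiently large $W$ there are smooth divergence-free fields $u^n$ on $\mathbb R^3$, axisymmetric without swirl, with the following properties.*

*(a) The field $u^n(\cdot-Wte_z)$ solves Euler's equations for all $t$.*

*(b) The function $\omega^n$ is nonnegative and supported in $D$.*

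*(c) $\|u^n\|_{L^2}\le C_W$, and $\int_{B_R}|\boldsymbol\omega^n|\le C_WR/|\log R|$ for all balls with $R\le\frac14$.*

*(d) The $u^n$ converge weakly in $L^2$ to the field $\bar u$ with vorticity $g(r)\delta(z)e_\varphi$, and $\bar u(\cdot-Wte_z)$ is not a weak solution on any time interval.*

The flow consists of $n-1$ coaxial rings, with circulations of order at most $1/n$ and exponentially thin cores. A ring of circulation $\Gamma$, radius $r$ and core size $\varepsilon$ has self-induced speed about $\Gamma|\log\varepsilon|/4\pi r$. We choose the core sizes so that all the rings have the same total speed $W$. The weak limit retains this speed but carries no information on the core sizes.

Thin rings go back to Fraenkel [12], and travelling clusters of a fixed number of rings were constructed in [1]. The survival of a self-induced drift in a mean-field limit was proved by Ménard [19] for a point-vortex model of the lake equations. Our proof is a Lyapunov–Schmidt reduction for Euler's equations themselves, with bounds uniform in the number of rings.

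We first fix the profile of a core. For $y\in\mathbb R^2$ let

$$\mathcal Nh(y)=\frac1{2\pi}\int\log\frac1{|y-y'|}\,h(y')\,dy',\qquad \mathcal N_0h=\mathcal Nh-\mathcal Nh(0).$$

Let $w\ge0$ be smooth and radial, supported in $|y|\le1$, equal to a positive constant near $0$, with $\int w=1$. Then $U=\mathcal Nw$ is radial, $U'(\rho)<0$ for $\rho>0$, and $U=-\frac1{2\pi}\log|y|$ for $|y|\ge1$. Hence $w=f(U)$ for a smooth $f\ge0$ which vanishes on $(-\infty,0]$ and is constant for large arguments.

Let $X$ be the space of continuous functions on $|y|\le2$ which are even in $y_2$ and vanish at $0$, with the maximum norm. Define

$$\mathcal Lv=v-\mathcal N_0(f'(U)v),\qquad v\in X .$$

**Lemma 4.2.** *There are bounded linear maps $S:X\to X$ and $\beta:X\to\mathbb R$ such that $\mathcal LSE=E-\beta(E)y_1$ for all $E\in X$.*

**Proof.** The operator $\mathcal L$ is a compact perturbation of the identity. It therefore suffices to show that its kernel has dimension at most one and that $y_1$ is not in its range.

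If $\mathcal Lv=0$, the identity $v=\mathcal N_0(f'(U)v)$ extends $v$ to a smooth solution of $-\Delta v=f'(U)v$ on $\mathbb R^2$. The coefficients $v_k(\rho)$ of its cosine series satisfy

$$(\rho v_k')'=\frac{k^2}\rho v_k-\rho f'(U)v_k .$$

They are $O(\rho^k)$ at $0$ and, for $k\ge1$, $O(\rho^{-k})$ at infinity. For each $k$, the solutions bounded at $0$ form a one-dimensional space.

Since $v_0(0)=0$, we have $v_0=0$. The function $Z=-U'>0$ solves the equation with $k=1$, so $v_1$ is a multiple of $Z$. For $k\ge2$, the quotient $h=v_k/Z$ tends to zero at $0$ and at infinity, and it satisfies $(\rho Z^2h')'=(k^2-1)Z^2h/\rho$. By the maximum principle $h=0$. This bounds the kernel.

Next, $\partial_1w=f'(U)\partial_1U$ has mean zero, and $\mathcal N\partial_1w=\partial_1U$. The symmetry of $\mathcal N$ gives $\int(\mathcal Lv)\,\partial_1w=0$ for every $v\in X$. On the other hand, $\int y_1\partial_1w=-1$. ∎

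**Proof of Theorem 4.2.** *Step 1. The ansatz.* For $1\le j\le n-1$ put

$$r_j=1+\frac jn,\qquad x_j=(r_j,0),\qquad \Gamma_j=\frac{g(r_j)}n\in\Big[\frac1{2n^2},\frac1{4n}\Big].$$

The unknowns $(v_j,\lambda_j)_j$ range over the closed convex set

$$\mathcal K=\big\{v_j\in X,\ \ \|v_j\|\le A,\ \ 1\le\lambda_j\le16\pi W\big\},$$

where $A$ and $W$ will be fixed below. Define

$$\varepsilon_j=e^{-\lambda_j/\Gamma_j},\qquad h_j=f\Big(U+\frac{\varepsilon_j}{\Gamma_j}v_j\Big).$$

Let $\omega=\sum_j\omega_j$, where $\omega_j$ vanishes outside the disc $D_j=\{|x-x_j|\le2\varepsilon_j\}$ and

$$
\omega_j(x_j+\varepsilon_jy)=\frac{\Gamma_j}{\varepsilon_j^2}\Big(1+\frac{\varepsilon_jy_1}{r_j}\Big)h_j(y),\qquad|y|\le2. \tag{4.3}
$$

Let $\psi_j$ be the stream function of $\omega_j$, and set $\psi=\sum\psi_j$ and $\Psi=\psi-\frac W2r^2$.

In what follows, the constants in $O(\cdot)$ depend only on $w$, provided that $n\ge n_0(A,W)$. The symbol $o(1)$ denotes a quantity which tends to zero as $n\to\infty$ for fixed $A$ and $W$, uniformly in $j$, in $y$ and on $\mathcal K$.

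We have $\varepsilon_j\le e^{-4n}$ and $\varepsilon_j/\Gamma_j\le\tau:=2n^2e^{-4n}$. So for large $n$ the discs $D_j$ are disjoint, $h_j$ vanishes for $|y|\ge\frac32$, and

$$
h_j=w+\frac{\varepsilon_j}{\Gamma_j}f'(U)v_j+O\Big(\frac{A^2\varepsilon_j^2}{\Gamma_j^2}\Big),\qquad\int\omega_j=\Gamma_j\big(1+O((1+A)\tau)\big). \tag{4.4}
$$

For a function $\phi$ on $D_j$, write

$$\Theta_j[\phi](y)=\frac{\phi(x_j+\varepsilon_jy)-\phi(x_j)}{r_j\varepsilon_j}.$$

Our aim is to solve

$$
\Theta_j[\Psi]=\frac{\Gamma_j}{\varepsilon_j}\big(U-U(0)\big)+v_j,\qquad 1\le j\le n-1. \tag{4.5}
$$

*Step 2. Expansion of $\Theta_j[\Psi]$.* There are three contributions. The first is

$$\Theta_j\big[-\tfrac W2r^2\big]=-Wy_1+o(1).$$

The second is that of the ring itself. By (4.2), the kernel $H$ contributes $O(\Gamma_j)$ to $\Theta_j[\psi_j]$. Put

$$b(y)=\Big(1+\frac{\varepsilon_jy_1}{r_j}\Big)^{1/2}=1+\frac{\varepsilon_jy_1}{2r_j}+O(\varepsilon_j^2).$$

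The logarithmic part of $\psi_j(x_j+\varepsilon_jy)$ is exactly

$$r_j\,b(y)\Big[\frac{\lambda_j}{2\pi}\int b^3h_j+\Gamma_j\,\mathcal N(b^3h_j)(y)\Big].$$

Since $\int b^3h_j=1+o(1)$ and $b=1+O(\varepsilon_j)$, we get

$$\Theta_j[\psi_j]=\frac{\lambda_jy_1}{4\pi r_j}+\frac{\Gamma_j}{\varepsilon_j}\mathcal N_0h_j+o(1).$$

Moreover, by (4.4),

$$\frac{\Gamma_j}{\varepsilon_j}\mathcal N_0h_j=\frac{\Gamma_j}{\varepsilon_j}\big(U-U(0)\big)+\mathcal N_0(f'(U)v_j)+o(1).$$

The third contribution comes from the other rings. For $x\in D_j$ and $x'\in D_k$ with $k\ne j$, (4.2) gives

$$\nabla_xG(x,x')=-\frac{r_j}{2\pi}\frac{(1,0)}{r_j-r_k}+O\big(1+|\log|r_j-r_k||\big).$$

The sum $\sum_{k\ne j}\Gamma_k(1+|\log|r_j-r_k||)$ is bounded. For the singular term we write

$$
\sum_{k\ne j}\frac{\Gamma_k}{r_j-r_k}=\frac1n\sum_{k\ne j}\frac{g(r_k)-g(r_j)}{r_j-r_k}+g(r_j)\sum_{k\ne j}\frac1{j-k}.
$$

The first term on the right is at most $1$ in absolute value. With $t=j/n$, the second equals $t(1-t)\big(\log\frac t{1-t}+O(1)\big)$, which is bounded too. This is where the vanishing of $g$ at the endpoints is used. Replacing $\Gamma_k$ by $\int\omega_k$ changes these sums by $O((1+A)n\tau)=o(1)$. Hence $\nabla\sum_{k\ne j}\psi_k=O(1)$ on $D_j$, and $\Theta_j[\sum_{k\ne j}\psi_k]=O(1)$.

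Adding the three contributions, we obtain

$$
\Theta_j[\Psi]=\frac{\Gamma_j}{\varepsilon_j}\big(U-U(0)\big)+\mathcal N_0(f'(U)v_j)+\Big(\frac{\lambda_j}{4\pi r_j}-W\Big)y_1+E_j,\qquad\|E_j\|\le C_0. \tag{4.6}
$$

The constant $C_0$ is independent of $A$, $W$ and $n\ge n_0(A,W)$. The remainder $E_j$ belongs to $X$, because the configuration is even in $z$.

*Step 3. The fixed point.* Take $A=C_0\|S\|$ and $W\ge1+C_0\|\beta\|$, and fix $n\ge n_0(A,W)$. The map

$$(v_j,\lambda_j)_j\longmapsto\Big(SE_j,\ 4\pi r_j\big(W-\beta(E_j)\big)\Big)_j$$

sends $\mathcal K$ into itself, since $1\le W-\beta(E_j)\le2W$.

For fixed $n$ the $\varepsilon_j$ are bounded below on $\mathcal K$, and $\omega$ depends continuously on the unknowns in the maximum norm. Therefore the $E_j$ depend continuously on the unknowns. They are also uniformly Lipschitz in $y$, since $\psi$ and $\mathcal N_0(f'(U)v_j)$ are potentials of uniformly bounded functions. The map is thus continuous and compact, and Schauder's theorem provides a fixed point.

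At the fixed point, Lemma 4.2 gives

$$\mathcal Lv_j=E_j+\Big(\frac{\lambda_j}{4\pi r_j}-W\Big)y_1 .$$

Inserting this in (4.6) yields (4.5). By (4.3) and (4.5) there are constants $c_j$ such that

$$\frac\omega r=\frac{\Gamma_j}{r_j\varepsilon_j^2}\,f\Big(\frac{\Psi-c_j}{\Gamma_jr_j}\Big)\quad\text{on }D_j .$$

Elliptic regularity shows that $\omega$ is smooth inside $D_j$, and $\omega$ vanishes near $\partial D_j$. Let $u^n$ be the velocity field of $\omega^n:=\omega$. The field $u^n-We_z$ has stream function $\Psi$, so $(u^n-We_z)\cdot\nabla(\omega^n/r)=0$. This proves (a) and (b).

*Step 4. Uniform bounds.* Let $\Delta_R$ be a meridional disc of radius $R$. If $R\ge\frac1{4n}$, it meets at most $CnR$ cores, so $\int_{\Delta_R}\omega^n\le CR$. If $R<\frac1{4n}$, it meets at most one core $D_j$, and

$$\int_{\Delta_R}\omega^n\le C\Gamma_j\min\{1,R^2/\varepsilon_j^2\}.$$

Recall that $\Gamma_j|\log\varepsilon_j|=\lambda_j\le16\pi W$. By (2.2) we get $\int_{\Delta_R}\omega^n\le C_W/|\log R|$ for all $R\le\frac14$. A three-dimensional ball of radius $R$ meets the support of $\boldsymbol\omega^n$ within an angle of size $CR$. This gives the second bound in (c).

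The same two estimates, together with (4.2), show that for $x\in D$,

$$|\psi(x)|\le C+C\int_0^1\Big(\int_{\Delta_R(x)}\omega^n\Big)\frac{dR}R\le C\big(1+\max_j\lambda_j\big).$$

Hence $\|u^n\|_{L^2}^2=2\pi\int\psi\,\omega^n\,dr\,dz\le C_W$.

*Step 5. The limit.* By (4.4), $\omega^n\rightharpoonup g(r)\delta(z)$. So $u^n$ converges weakly to the unique divergence-free $L^2$ field $\bar u$ with this vorticity. The field $\bar u$ does not depend on $W$.

If $\bar u(\cdot-Wte_z)$ is a weak solution on some time interval, then $-W\partial_z\bar u+\operatorname{div}(\bar u\otimes\bar u)$ is a gradient. If this held for two values of $W$, we would have $\partial_z\operatorname{curl}\bar u=0$, which is false. So it holds for at most one value, and (d) follows for all sufficiently large $W$. ∎

We can now complete the three-dimensional classification.

**Corollary 4.2.** *Let $N=3$, and suppose that $(p,q,\alpha)$ is not subcritical. Then there are approximate solutions, with vorticities bounded in $L^\infty([0,T];\vee_c^{pq,\alpha})$, whose weak limit is not a weak solution. For $q\ge2$ they can be taken to be smooth exact solutions.*

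**Proof.** For $q\ge2$, combine Theorem 4.2 with Lemma 2.1(a). The travelling waves are uniformly Lipschitz in time with values in $H^{-1}$, and their vorticities stay in a fixed ball for $t\le T$. For $q<2$, combine Lemma 4.1 with Lemma 2.1(b). ∎

We turn to local alignment. Let $\boldsymbol\omega^\varepsilon(\cdot,t)\in L^1_{\rm loc}$, and let $\boldsymbol\xi^\varepsilon=\boldsymbol\omega^\varepsilon/|\boldsymbol\omega^\varepsilon|$ be its direction. The condition of [21] is that, for fixed $\delta>0$, $K_0\ge0$ and $\theta$,

$$
|\boldsymbol\xi^\varepsilon(x,t)-\boldsymbol\xi^\varepsilon(y,t)|\le\sqrt2\,\theta\quad\text{whenever }|x-y|\le\delta\text{ and }|\boldsymbol\omega^\varepsilon(x,t)|,|\boldsymbol\omega^\varepsilon(y,t)|>K_0. \tag{4.7}
$$

Theorem 4.2 of [21] assumes $\theta<1$, so that nearby directions make acute angles, and it also assumes compact support. The next result allows any fixed bound on the angles below the tetrahedral angle $\arccos(-\frac13)$. It uses only the local energy bound.

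**Theorem 4.3.** *Let $\{u^\varepsilon\}$ be approximate solutions of the 3D Euler equations which satisfy (4.7) with $\theta<2/\sqrt3$. Then, for every bounded open $\Omega$, the functions $|\boldsymbol\omega^\varepsilon(\cdot,t)|1_\Omega$ are uniformly bounded in $H^{-1}$ and in $\vee^{\frac652}$. For $\theta=2/\sqrt3$ they need not be bounded even in $L^1$.*

**Proof.** Fix $\varepsilon$, $t$ and a ball $B$ of diameter $\delta$. Let $\Xi$ be the closure of the set of directions at points of $B$ where $|\boldsymbol\omega|>K_0$. Inner products of elements of $\Xi$ are at least $1-\theta^2$.

Suppose that $\Xi$ is not empty, and let $c$ be the point of its convex hull nearest to the origin. By Carathéodory's theorem, $c$ is a convex combination of four elements of $\Xi$, with weights $t_i$. As in the proof of Jung's theorem,

$$|c|^2\ge1-\theta^2+\theta^2\sum t_i^2\ge1-\tfrac34\theta^2=:\gamma^2>0 .$$

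By minimality, $e=c/|c|$ satisfies $\boldsymbol\xi\cdot e\ge\gamma$ on $\Xi$. Hence

$$\gamma|\boldsymbol\omega|\le\boldsymbol\omega\cdot e+2K_0\quad\text{on }B .$$

If $\Xi$ is empty, this holds for any unit vector $e$. For a Lipschitz function $\phi\ge0$ supported in $B$, integration by parts gives

$$\gamma\int|\boldsymbol\omega|\phi\le\|u\|_{L^2(B)}\|\nabla\phi\|_{L^2}+2K_0\|\phi\|_{L^1}.$$

A partition of unity and Sobolev's inequality then yield

$$
\int_\Omega|\boldsymbol\omega|\phi\le C\|\nabla\phi\|_{L^2} \tag{4.8}
$$

for all compactly supported Lipschitz $\phi\ge0$. This is the $H^{-1}$ bound.

Given finitely many disjoint balls $B_j$, let $m_j=\int_{B_j\cap\Omega}|\boldsymbol\omega|$. Choose cutoffs $\phi_j\ge0$, equal to $1$ on $B_j$, with $\|\nabla\phi_j\|_{L^2}^2\le CR_j$. Taking $\phi=\max_j(m_j/R_j)\phi_j$ in (4.8), we find

$$\sum_j\frac{m_j^2}{R_j}\le C\Big(\sum_j\frac{m_j^2}{R_j}\Big)^{1/2}.$$

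This is the $\vee^{\frac652}$ bound.

For the last assertion, let $e_1,\dots,e_4$ be the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$, divided by $\sqrt3$. They sum to zero, and $|e_i-e_j|^2=\frac83$ for $i\ne j$. As for the Mikado flows of [5], choose smooth periodic functions $\chi_i\ge0$ of mean one, with disjoint supports, such that $e_i\cdot\nabla\chi_i=0$.

The field $\sum\chi_ie_i$ is divergence-free and has mean zero. It is therefore the curl of a smooth periodic divergence-free field $V$. The fields $n^{-1/2}V(nx)$ tend to zero uniformly, so they are approximate solutions. They satisfy (4.7) with $\theta=2/\sqrt3$, and their vorticities have mass of order $n^{1/2}$ in every fixed ball. ∎

*Remarks.*

1. The flows of Theorem 4.2 have $\boldsymbol\xi=e_\varphi$ and $r\ge\frac12$ on the support of the vorticity. Their direction field is thus uniformly Lipschitz, and (4.7) holds for every $\theta>0$ with a suitable $\delta$. Corollary 4.3 of [21] derives strong convergence from alignment together with an $L^p$ bound on the velocity for some $p>2$. Our example shows that this extra bound cannot be dropped, even for exact solutions, and even if one asks only that the limit be a weak solution.

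2. The flows of Theorem 4.2 are concentrated already at $t=0$. Whether concentration can develop from mollifications of a fixed datum, as asked in [21, §4.1], is not decided here. Neither is the existence problem for one-signed axisymmetric vortex sheets.

3. For $N=2$, $\alpha=0$, and for $N=3$, $q<2$, the examples used in part {iii} of the classification are approximate solutions in the sense of (4.1). We do not claim that smooth exact solutions can be used in all of these cases.
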